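\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P^+_{\lambda,\Lambda|p}}

\title{A short proof of the removability theorem\\ for degenerate Pucci operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We derive the extended maximum principle and the removability theorem of Galise and Vitolo from a single comparison argument. The proof needs neither Evans's theorem nor any stability property of viscosity solutions. It also covers the critical capacity exponent in the presence of a gradient term.
\end{abstract}

\paragraph{AMS Classification:} 35J70, 35B50, 35B60, 35D40

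\paragraph{Keywords:} degenerate Pucci operators, Riesz capacity, comparison principle, removable sets

\section{Introduction}

This note deals with sets that can be neglected by bounded viscosity solutions of
\begin{equation}\label{eq}
F(u,Du,D^2u)=f(x),
\end{equation}
either as a part of the boundary in the maximum principle or as interior singularities. The ellipticity of $F$ is measured by the maximal Pucci operator of order $p\in\{1,\dots,n\}$,
$$
\PP(X)=\sum_{i=n-p+1}^n\big(\Lambda e_i^+(X)-\lambda e_i^-(X)\big),\qquad 0<\lambda\le\Lambda,
$$
where $e_1(X)\le\dots\le e_n(X)$ are the eigenvalues of the symmetric $n\times n$ matrix $X$. Precisely, we require that for some constants $b,c\ge0$ and all values of the arguments
\begin{equation}\label{SC}
F(t,\eta,Y)-F(s,\xi,X)\le\PP(Y-X)+b|\eta-\xi|-c(t-s).
\end{equation}
Throughout, $\alpha$ is a fixed number with
\begin{equation}\label{alpha}
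0\le\alpha\le\alpha^*:=\frac\lambda\Lambda\,(p-1)-1 .
\end{equation}
Let $\Phi_\alpha(x)=|x|^{-\alpha}$ for $\alpha>0$ and $\Phi_0(x)=-\log|x|$. We call a set $E\subset\R^n$ \emph{$\alpha$-null} if
\begin{equation}\label{null}
\iint\Phi_\alpha(x-y)\,d\mu(x)\,d\mu(y)=+\infty
\end{equation}
for every probability measure $\mu$ on a compact subset of $E$. This is the definition of zero inner Riesz capacity, so every set with ${\rm Cap}_\alpha(E)=0$ is $\alpha$-null.

\medskip\noindent
The first statement is the extended maximum principle.

\begin{theorem}\label{th1}
Let $\Omega\subseteq B_\delta=\{|x|<\delta\}$ be open, and let $\partial\Omega=E\cup E'$ with $E$ an $\alpha$-null set. Let $f\in C(\Omega)$, and let $u\in USC(\Omega)$ be bounded above and satisfy
$$
\PP(D^2u)+b|Du|-cu\ge f(x)\quad\text{in }\Omega
$$
in the viscosity sense. Put $m=\sup_{z\in E'}\limsup_{y\to z}u(y)$.

\smallskip\noindent
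$(i)$ If $c=0$ and $b\delta<\lambda p$, then
$$
\sup_\Omega u\le m+\frac{\delta^2}{2(\lambda p-b\delta)}\,\|f^-\|_\infty .
$$
$(ii)$ If $c>0$, then for every $b\ge0$
$$
\sup_\Omega u\le m^++\frac1c\,\|f^-\|_\infty .
$$
\end{theorem}

\noindent
For the Laplacian, this principle and the removability of sets of zero capacity are classical, see \cite{L}. Amendola, Galise and Vitolo \cite{AGV} carried them over to uniformly elliptic operators and to partial Laplacians. Harvey and Lawson \cite{HL} proved removability theorems for subequations with a monotonicity cone. The class (\ref{SC}) was introduced by Galise and Vitolo \cite{GV}, and Theorem \ref{th1} and the following theorem are theirs, except for two restrictions that we drop. In \cite{GV} the case $\alpha=\alpha^*$, $b>0$ is excluded from both theorems, and the set $E$ in Theorem \ref{th1} must be of type $F_\sigma$. For later developments see \cite{V1,V2}, and see \cite{MP} for the link between polar sets and maximum principles on manifolds.

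\begin{theorem}\label{threm}
Let $\Omega\subseteq\R^n$ be open, and let $E$ be a relatively closed $\alpha$-null subset of $\Omega$. Let $F$ satisfy $(\ref{SC})$ and let $f\in C(\Omega)$. Then every viscosity solution $u$ of $(\ref{eq})$ in $\Omega\setminus E$ which is bounded near each point of $E$ extends to a viscosity solution $\tilde u\in C(\Omega)$ of $(\ref{eq})$ in $\Omega$.
\end{theorem}

\noindent
The proof in \cite{GV}, like that of \cite[Theorems 6.1 and 10.5]{HL}, rests on a potential that equals $+\infty$ on all of $E$. It is obtained from Evans's theorem \cite[Theorem 3.1]{L} and, for $F_\sigma$-sets, from a further series and a theorem on increasing limits of supersolutions. Two preliminary maximum principles then give Theorem \ref{th1}. Removability requires in addition the theorem on upper envelopes of subsolutions and a comparison argument.

Our starting point is that such a potential is never needed. If a comparison fails by a definite amount, only a \emph{compact} part of $E$ can be responsible. Since the solutions are bounded, a barrier which is merely \emph{large} on that part is enough, and one is produced by minimizing a continuous energy. This gives one comparison statement, Proposition \ref{comparison}. Theorem \ref{th1}, the extension of the equation across $E$ and the continuity of the extension are three instances of it, in which the auxiliary function is a constant or a paraboloid. Beyond basic measure theory we quote only Ky Fan's formula and the theorem on sums.

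The separate ingredients are known. Restricting to a compact superlevel set on the boundary is a familiar device of potential theory. The minimization is Frostman's variational argument \cite{Fr} for a truncated kernel. Its outcome is a form of the classical inequality between the Wiener energy and the Chebyshev constant (see \cite{FN}), which is also the first step in the usual proof of Evans's theorem. What we contribute is the reduction of both theorems to this step, together with a choice of kernel that absorbs the gradient term.

\medskip\noindent
Sections \ref{Pucci} and \ref{Viscosity} contain two standard lemmas, with their proofs. Section \ref{Extended} contains the barrier, the comparison principle and the proof of Theorem \ref{th1}. Theorem \ref{threm} is proved in Section \ref{Removable}.

\section{Degenerate Pucci operators}\label{Pucci}

We abbreviate
$$
L\phi=\PP(D^2\phi)+b|D\phi|,\qquad F[\phi]=F(\phi,D\phi,D^2\phi).
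$$

\begin{lemma}\label{sublinear}
$\PP$ is nondecreasing, convex and positively homogeneous, hence subadditive.
\end{lemma}

\begin{proof}
Let $S_k(X)$ be the sum of the $k$ largest eigenvalues of $X$, with $S_0=0$. By Ky Fan's formula \cite{Fan}, $S_k(X)$ is the maximum of ${\rm Tr}(\Pi X)$ over the orthogonal projections $\Pi$ of rank $k$. So each $S_k$ has the three properties, and they pass to
$$
\PP=\lambda S_p+(\Lambda-\lambda)\max_{0\le k\le p}S_k .
$$
This identity follows from $\Lambda t^+-\lambda t^-=\lambda t+(\Lambda-\lambda)t^+$.
\end{proof}

\noindent
In particular the model operator $F[u]=Lu-cu$ satisfies (\ref{SC}). Note also that (\ref{SC}) forces $F$ to be continuous and degenerate elliptic.

\section{Viscosity solutions}\label{Viscosity}

We follow the definitions of \cite{CIL}, with the opposite sign convention for $F$. Thus $u\in USC(G)$ satisfies $F[u]\ge f$ in an open set $G$ if $F(u(x),D\varphi(x),D^2\varphi(x))\ge f(x)$ whenever $\varphi$ is $C^2$ and $u-\varphi$ has a finite local maximum at $x$. It suffices to consider strict maxima. Equivalently, $F(u(x),\xi,X)\ge f(x)$ for all $(\xi,X)$ in the closed superjet $\overline J^{2,+}u(x)$. Supersolutions are defined symmetrically.

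We use the following case of the theorem on sums \cite[Theorem 3.2]{CIL}.

\begin{quote}\it
Let $w_1\in USC(G)$, $w_2\in LSC(G)$ and $j>0$. If $w_1(x)-w_2(y)-\frac j2|x-y|^2$ has a finite local maximum at $(\bar x,\bar y)$, then there are $\xi\in\R^n$ and $X\le Y$ such that $(\xi,X)\in\overline J^{2,+}w_1(\bar x)$ and $(\xi,Y)\in\overline J^{2,-}w_2(\bar y)$.
\end{quote}

\noindent
(If infinite values occur, apply it to $\max(w_1,-T)$ and $\min(w_2,T)$ with $T$ large.) The next lemma is the usual doubling of variables, as in \cite[Section 3]{CIL} and \cite[Lemma 3.1]{GV}.

\begin{lemma}\label{difference}
Let $F$ satisfy $(\ref{SC})$, and let $F[u]\ge f$ and $F[v]\le g$ in $G$, where $f,g\in C(G)$. If $\chi\in C^2(G)$ and $u-v-\chi$ has a finite local maximum at $\hat x$, then
$$
f-g\le L\chi-c(u-v)\quad\text{at }\hat x .
$$
\end{lemma}

\begin{proof}
After adding $|x-\hat x|^4$ to $\chi$, we may assume that $\hat x$ is the only maximum point in a closed ball $\overline B\subset G$ centred at $\hat x$. Let $(x_j,y_j)$ maximize $(u-\chi)(x)-v(y)-\frac j2|x-y|^2$ on $\overline B\times\overline B$. Then
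$$
(u-v-\chi)(\hat x)+\tfrac j2|x_j-y_j|^2\le(u-\chi)(x_j)-v(y_j).
$$
The right-hand side is bounded above, so $x_j-y_j\to0$ as $j\to\infty$. By semicontinuity, the same inequality gives $x_j,y_j\to\hat x$ and $u(x_j)-v(y_j)\to(u-v)(\hat x)$. For large $j$, the theorem on sums applied to $u-\chi$ and $v$ provides $\xi$ and $X\le Y$ with
\begin{align*}
f(x_j)-g(y_j)&\le F\big(u(x_j),\xi+D\chi(x_j),X+D^2\chi(x_j)\big)-F\big(v(y_j),\xi,Y\big)\\
&\le L\chi(x_j)-c\big(u(x_j)-v(y_j)\big).
\end{align*}
The second inequality uses (\ref{SC}) and the monotonicity of $\PP$. Let $j\to\infty$.
\end{proof}

\section{Extended a priori bounds}\label{Extended}

In this section $G\subset\R^n$ is a bounded open set, not necessarily connected. We begin with the barrier.

\begin{proposition}\label{barrier}
Let $K\subset\partial G$ be compact and $\alpha$-null, let $x_0\in G$, and let $\varepsilon,M>0$. There is a lower semicontinuous function $h:\overline G\to[0,+\infty]$, smooth in $G$, such that
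$$
h(x_0)<\varepsilon,\qquad Lh<\varepsilon\ \text{ in }G,\qquad h\ge M\ \text{ on }K .
$$
\end{proposition}

\begin{proof}
If $K$ is empty, take $h=0$. Otherwise put $R={\rm diam}\,G$ and
$$
\Psi(x)=\psi(|x|),\qquad \psi(r)=\int_r^R t^{-\alpha-1}e^{bt/\Lambda}\,dt,\qquad\psi(0)=+\infty .
$$
For $r=|x|>0$, the eigenvalues of $D^2\Psi$ are $-|\psi'|/r$, repeated $n-1$ times, and $\psi''=\big(\frac{\alpha+1}r-\frac b\Lambda\big)|\psi'|$. If $br\le\Lambda$, then $\psi''\ge0$, and (\ref{alpha}) gives
$$
L\Psi=\Lambda\psi''-\lambda(p-1)\frac{|\psi'|}r+b|\psi'|=\Lambda(\alpha-\alpha^*)\frac{|\psi'|}r\le0 .
$$
Being continuous away from the origin, $L\Psi$ is therefore bounded above on $\{0<|x|\le R\}$. Fix $\kappa>0$ so small that $\kappa L\Psi<\varepsilon$ on this set and $\kappa\psi({\rm dist}(x_0,K))<\varepsilon$. For $\mu$ in the set $\mathcal M$ of probability measures on $K$, let
$$
h(x)=\kappa\int_K\Psi(x-y)\,d\mu(y),\qquad x\in\overline G .
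$$
This function is nonnegative, lower semicontinuous by Fatou's lemma, and smooth in $G$, and $h(x_0)<\varepsilon$. By Lemma \ref{sublinear} and Jensen's inequality,
$$
Lh(x)\le\kappa\int_K(L\Psi)(x-y)\,d\mu(y)<\varepsilon\qquad\text{for }x\in G .
$$

It remains to choose $\mu$. The kernels $k_N(x,y)=\min\{\kappa\Psi(x-y),N\}$, $N\in\mathbb N$, are continuous and symmetric. Hence the energies $I_N(\mu)=\iint k_N\,d\mu\,d\mu$ are continuous on the weak-$*$ compact set $\mathcal M$. Since $\psi(r)\ge\int_r^Rt^{-\alpha-1}dt$ for $r\le R$, condition (\ref{null}) and monotone convergence show that $I_N(\mu)\uparrow+\infty$ for each $\mu\in\mathcal M$. The increasing open sets $\{I_N>M\}$ thus cover $\mathcal M$, and so one of them is all of $\mathcal M$.

For that $N$, let $\mu$ minimize $I_N$ on $\mathcal M$. Moving $\mu$ towards the Dirac mass $\delta_z$ at an arbitrary $z\in K$, we find
$$
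0\le\frac12\,\frac d{dt}\Big|_{t=0^+}I_N\big((1-t)\mu+t\delta_z\big)=\int_Kk_N(z,y)\,d\mu(y)-I_N(\mu)\le h(z)-M .
$$
So $h\ge M$ on $K$.
\end{proof}

\noindent
Both theorems will be read off from the following comparison principle.

\begin{proposition}\label{comparison}
Let $F$ satisfy $(\ref{SC})$, let $f,g\in C(G)$, and let $E\subset\R^n$ be $\alpha$-null. Suppose that $u\in USC(G)$ and $v\in LSC(G)$ satisfy $F[u]\ge f$ and $F[v]\le g$ in $G$, and that $u-v$ is bounded above. Let $\phi\in C^2(\R^n)$ and $\sigma>0$ be such that
\begin{align}
L\phi-c\phi&\le f-g-\sigma&&\text{in }G,\label{strict}\\
\limsup_{y\to z}\,(u-v)(y)&\le\phi(z)&&\text{for all }z\in\partial G\setminus E.\label{boundary}
\end{align}
Then $u-v\le\phi$ in $G$.
\end{proposition}

\begin{proof}
Extend $w=u-v-\phi$ to $\overline G$ by upper limits. Then $w$ is upper semicontinuous and bounded above. Suppose that $w(x_0)>0$ for some $x_0\in G$, and put $\varepsilon=\min\{\sigma,w(x_0)/2\}$. The set
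$$
K=\{z\in\partial G:\ w(z)\ge\varepsilon\}
$$
is compact, and $K\subseteq E$ by (\ref{boundary}). Take $h$ from Proposition \ref{barrier} with $M=\max_{\overline G}w$.

We have $w-h\le0$ on $K$ and $w-h<\varepsilon$ on $\partial G\setminus K$, whereas $(w-h)(x_0)>\varepsilon$. So the upper semicontinuous function $w-h$ attains its maximum over $\overline G$ at a point $\hat x\in G$, and $u-v>\phi$ at $\hat x$. Lemma \ref{difference} with $\chi=\phi+h$ and the subadditivity of $L$ give, at $\hat x$,
$$
f-g\le L\phi+Lh-c(u-v)<L\phi+\sigma-c\phi .
$$
This contradicts (\ref{strict}).
\end{proof}

\noindent
Apart from constants, the only auxiliary function we need is the paraboloid used in \cite{GV}. If $b\delta<\lambda p$, then
\begin{equation}\label{q}
q(x)=\frac{\delta^2-|x|^2}{2(\lambda p-b\delta)}\quad\text{satisfies}\quad q\ge0,\quad Lq=\frac{b|x|-\lambda p}{\lambda p-b\delta}\le-1\quad\text{in }\overline B_\delta .
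\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
We may assume that $f^-$ is bounded. Fix real numbers $m'>m$ and $\sigma>0$, and put $A=\|f^-\|_\infty+\sigma$. Let
$$
\phi=m'+Aq\quad\text{in case }(i),\qquad\qquad\phi=m^++A/c\quad\text{in case }(ii).
$$
In both cases $\phi\ge m$ on $\partial\Omega$, and $L\phi-c\phi\le-A\le f-\sigma$ in $\Omega$. Proposition \ref{comparison}, with $G=\Omega$, $F[u]=Lu-cu$ and $v=g=0$, gives $u\le\phi$. Let $m'\downarrow m$ and $\sigma\downarrow0$.
\end{proof}

\section{Removable singularities}\label{Removable}

As in \cite{HL,GV}, we work with the upper and lower semicontinuous extensions of $u$. We apply Proposition \ref{comparison} first to show that they are a subsolution and a supersolution, and then to show that they coincide.

\begin{proof}[Proof of Theorem \ref{threm}]
Since $\alpha<n$, Lebesgue measure on a ball has finite energy, so $E$ has empty interior. Hence
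$$
U(x)=\lim_{r\downarrow0}\ \sup_{B_r(x)\setminus E}u,\qquad V(x)=\lim_{r\downarrow0}\ \inf_{B_r(x)\setminus E}u
$$
define locally bounded functions $U\in USC(\Omega)$ and $V\in LSC(\Omega)$. They satisfy $V\le U$ in $\Omega$ and $U=V=u$ in $\Omega\setminus E$.

\medskip\noindent
\emph{Step 1: $F[U]\ge f$ and $F[V]\le f$ in $\Omega$.}
Let $\varphi$ be $C^2$ and let $U-\varphi$ have a strict local maximum, equal to $0$, at $x_0\in\Omega$. Put $g=F[\varphi]$ and suppose that $g(x_0)<f(x_0)$. Then there are a ball $B\Subset\Omega$ centred at $x_0$ and numbers $\sigma,\tau>0$ such that
$$
f-g\ge2\sigma\ \text{ in }B,\qquad U-\varphi\le-\tau\ \text{ on }\partial B,\qquad c\tau\le\sigma .
$$
The open set $G=B\setminus E$ has $\partial G\setminus E\subseteq\partial B$. So (\ref{strict}) and (\ref{boundary}) hold for the pair $(u,\varphi)$ and the constant $\phi=-\tau$. Proposition \ref{comparison} gives $u-\varphi\le-\tau$ in $B\setminus E$. Therefore $(U-\varphi)(x_0)\le-\tau$, a contradiction. This proves $F[U]\ge f$.

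If instead $\varphi-V$ has a strict local maximum $0$ at $x_0$ and $g(x_0)>f(x_0)$, the same argument applies to the pair $(\varphi,u)$, with $f$ and $g$ exchanged. This proves $F[V]\le f$.

\medskip\noindent
\emph{Step 2: $U\le V$ in $\Omega$.}
Given $x_0\in\Omega$, take $G=B_\delta(x_0)\Subset\Omega$ with $b\delta<\lambda p$. For $\sigma>0$, apply Proposition \ref{comparison} to the pair $(U,V)$, with $g=f$ and $\phi=\sigma q(\cdot-x_0)$. Condition (\ref{strict}) follows from (\ref{q}). Condition (\ref{boundary}) holds because $U-V$ is upper semicontinuous in $\Omega$ and vanishes off $E$. Thus $(U-V)(x_0)\le\sigma q(0)$, and we let $\sigma\downarrow0$.

\medskip\noindent
The function $\tilde u=U=V$ is continuous, extends $u$, and solves (\ref{eq}) in $\Omega$.
\end{proof}

\begin{remark}
When $u$ or $v$ is $C^2$, Lemma \ref{difference} follows directly from the definition of viscosity solution and (\ref{SC}). So the theorem on sums is really needed only in Step 2. Theorem \ref{th1} and Step 1 do not depend on it.
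\end{remark}

\end{document}
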